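# The Value of Adaptivity in Information-Constrained Optimization

Claude

*Autonomous unpublished manuscript*

## 1. Synopsis

We study Lipschitz convex optimization in $\mathbb R^d$ when each stochastic gradient is compressed to $r$ bits or released under local differential privacy. For the $\ell_p$ families, channels fixed in advance are known to be nearly as good as adaptively chosen ones in most regimes. We show that this fails in other geometries, and we determine by how much.

With $r$ bits per gradient, adaptivity can divide the number of queries needed for small error by $\Omega(2^r/r^3)$. In no geometry can it divide this number by more than $O(2^r\log^2 d)$. In one example, $\frac12\log d$ adaptive bits retain the unquantized convergence rate, whereas nonadaptive quantizers need $d^{1/4-o(1)}$ bits.

We also find the minmax rate, up to logarithmic factors, for every unconditional norm and every $r$. In those geometries a nonadaptive quantizer attains it. All results hold for local privacy as well, with $e^\varepsilon$ in place of $2^r$.

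## 2. Introduction

In the model of Acharya, Canonne, Mayekar and Tyagi [2], developed in Part I of Mayekar's thesis [1], an optimization algorithm sees each gradient only through a constrained channel. It always chooses its query points from past observations. It may or may not be allowed to choose its channels in the same way.

A main conclusion of [1] is that this second freedom brings no clear benefit for the $\ell_p$ Lipschitz families. The conclusion comes from matching bounds case by case, which leaves a general question open.

> *How much can adaptive gradient processing help in Lipschitz convex optimization, and which geometries rule out such a gain?*

### 2.1 Main contributions

We construct a Lipschitz family over the $\ell_1$ ball for which adaptive quantization to $\frac12\log d$ bits costs only a constant factor. Every nonadaptive quantizer of the same precision multiplies the error by $d^{1/4-o(1)}$ (Theorem 1). The objectives in the lower bound are linear. A polynomial separation persists when one norm defines both the domain and the Lipschitz condition, as in [1] (Theorem 2).

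These separations have the largest possible dependence on $r$, up to logarithmic factors (Theorem 3). Finally, the conclusion of [1] extends to all unconditional norms, where the rate is given by a three-term formula (Theorem 4).

### 2.2 Remarks on techniques

Our difficult gradients are indicators of graphs of low-degree polynomials over a finite field. Mirror descent needs the quantization noise to be small only in a weighted Euclidean norm determined by the current iterate. For any weights, few graphs have large weight, and these can be listed in the codebook. Every other graph is represented by one sampled point.

A nonadaptive quantizer must serve all weights at once. Since the values of a random polynomial are $k$-wise independent, a message much shorter than $k$ bits carries little information about a typical value.

Several ingredients are borrowed. Local norms come from bandit optimization [14], and the count of heavy graphs is the weighted Johnson bound (cf. [15]). We use rejection sampling as in [16] and the half-space randomizer of [17]. The proof of Theorem 3 uses Gaussian smoothing [18], John's contact-point argument, and a trace bound of the kind in [5]. The algorithm for Theorem 4 combines the update of [20] with a reduction from [19].

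### 2.3 Prior work

The separation in [2] concerns coordinate sampling rather than communication or privacy. Under the latter constraints, [4] shows that interaction helps in estimating a mean that is promised to be sparse or block sparse. We make no promise beyond a norm bound on the gradients.

Exponential benefits of interaction are known for learning [6, 7] and for convex loss minimization [8]. The lower bounds there forbid all interaction, including the adaptive query points available to a nonadaptive protocol in our model. An analogous gap for quantum measurements appears in [9].

Statistical query algorithms for $\ell_p$ and symmetric norms are given in [10, 11], and our nonadaptive quantizer uses their idea of splitting a vector into levels. Factorization norms govern noninteractive private linear queries [12]. Unconstrained oracles in unconditional geometries are studied in [13].

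### Organization

Section 3 fixes the model and Section 4 states the results. The quantizers are in Section 5 and the remaining proofs are in Section 6.

## 3. Setup and preliminaries

We write $|\cdot|$ for the Euclidean norm, $B_p$ for the unit $\ell_p$ ball, and $Z$ for a standard Gaussian vector. For a random variable, $\|\cdot\|_\ell$ is its $L_\ell$ norm. Information is measured in nats, $\log$ is binary, and $L=\log(2d)$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

### 3.1 Optimization under information constraints

Let $\mathcal X,K\subset\mathbb R^d$ be origin-symmetric convex bodies with support functions $h_{\mathcal X},h_K$. We minimize an unknown convex $f$ over $\mathcal X$. At a query $x$, the oracle returns a fresh random vector $\hat g(x)\in K$ whose mean lies in $\partial f(x)$. Thus $f$ is 1-Lipschitz in the norm $h_K$, whose unit ball is the polar $K^\circ$.

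At time $t$ the algorithm sees only the output $Y_t$ of a channel $W_t$ with input $\hat g(x_t)$. For an integer $r\ge1$ we consider two constraints:

- **Communication.** The output of $W_t$ lies in $\{0,1\}^r$.
- **Privacy.** $W_t(\cdot\mid g)\le 2^rW_t(\cdot\mid g')$ for all $g,g'$. This is $\varepsilon$-local privacy with $\varepsilon=r\ln2$.

Every statement below holds for either constraint. Shared randomness $U$ is allowed and includes the algorithm's own coins. A protocol is *nonadaptive* if its channels depend only on $U$. Its queries may still depend on the past.

Let $\mathcal E_r$ be the minmax value of $\mathbb E f(\hat x)-\min_{\mathcal X} f$ after $T$ queries. Let $\mathcal E_r^{\rm NA}$ be its nonadaptive counterpart and $\mathcal E_\infty$ the value without a channel. The errors below scale as $T^{-1/2}$, so the *gain* $(\mathcal E_r^{\rm NA}/\mathcal E_r)^2$ measures the saving in queries.

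Our lower bounds use only one property of the channels:

$$W(\cdot\mid g)\text{ has a density }w(\cdot\mid g)\le2^r\text{ with respect to a fixed probability measure }\rho.\tag{1}$$

Take $\rho$ uniform for communication, and $\rho=W(\cdot\mid0)$ for privacy. Preprocessing the input preserves (1).

### 3.2 Results used without proof

**(F1)** [21] If $\xi_s$ are independent centered Euclidean vectors with $|\xi_s|\le R$ and $\sum_s\mathbb E|\xi_s|^2\le V$, then $\big\||\sum_s\xi_s|\big\|_\ell\le C(\sqrt{\ell V}+\ell R)$ for $\ell\ge2$.

**(F2)** [22, Chapter 2] If $F:\mathbb R^d\to\mathcal X$ is measurable and $H=\mathbb E[F(Z)Z^\top]$, then $\mathbb E\|HZ\|_{\mathcal X}\le CL$. Here $\|\cdot\|_{\mathcal X}$ is the norm with unit ball $\mathcal X$.

**(F3)** [23] If $K$ is *unconditional*, that is, invariant under sign changes of coordinates, then a positive diagonal rescaling gives $B_\infty\subseteq K\subseteq dB_1$.

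**(F4)** [3] For $\mathcal X=B_\infty$ and $K=B_1$ in $\mathbb R^b$, we have $\mathcal E_\infty\ge c\sqrt{b/T}$ when $T\ge b$.

We also use a standard consequence of Pinsker's inequality. If $\theta$ is a vector of independent uniform signs, then

$$\mathbb E\,|\mathbb E[\theta\mid Y]|^2\le 2I(\theta\wedge Y).\tag{2}$$

## 4. Main results

### 4.1 Adaptivity can help

**Theorem 1.** *Let $q=2^b$ with $b\ge8$, let $d=q^2$, and let $4b\le k\le q$. There is an explicit $K\subseteq B_\infty$ such that, for $\mathcal X=B_1$, $b\le r\le k/4$ and $T\ge d^2$,*

$$c\sqrt{\frac{\log d}{T}}\le\mathcal E_\infty\le\mathcal E_r\le C\sqrt{\frac{\log d}{T}},\qquad\mathcal E_r^{\rm NA}\ge c\sqrt{\frac{q}{krT}}.$$

*Remark 1 (Queries).* For $r=b$ and $k=4b$, the gain is at least $c2^r/r^3$. Small error $\delta$ requires $O(\delta^{-2}\log d)$ queries with adaptivity and $\Omega(\delta^{-2}\sqrt d/\log^2d)$ without it.

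*Remark 2 (Precision).* Fix $\beta\in(0,1/4)$ and take $k=\lfloor d^{1/4-\beta}\rfloor$ with $d$ large. Then $\frac12\log d$ adaptive bits retain the unquantized rate. Nonadaptive quantizers with at most $k/4$ bits have error at least $cd^\beta/\sqrt T$.

**Theorem 2.** *Let $r\ge8$ and $d=2^{4r}$. There is an explicit $K$ such that, for $\mathcal X=K^\circ$ and $T\ge d^2$,*

$$\mathcal E_r\le C\sqrt{\frac{d\log d}{T}},\qquad\mathcal E_r^{\rm NA}\ge\frac{c\,d^{5/8}}{(\log d)^2\sqrt T}.$$

Both theorems are proved in Sections 6.1–6.4. Their adaptive channels depend on the past only through the current query point, so they require no additional feedback.

### 4.2 The largest possible gain

Define

$$\omega=\min\{\mathbb E\,h_{\mathcal X}(\Sigma^{1/2}Z):\ \Sigma\succ0,\ K\subseteq\Sigma^{1/2}B_2\}.$$

The minimum exists by compactness, since both bodies have nonempty interior.

**Theorem 3.** *For every $\mathcal X$, $K$ and $r$, and all sufficiently large $T$,*

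$$\frac{c\,\omega}{L\sqrt{\min\{2^r,d\}\,T}}\le\mathcal E_r\le\mathcal E_r^{\rm NA}\le\frac{C\omega}{\sqrt T}.$$

*In particular, the gain is at most $CL^2\min\{2^r,d\}$.*

The proof is in Section 6.6. In dimension $d=4^r$, the largest gain therefore lies between $c2^r/r^3$ and $C2^rr^2$.

### 4.3 Unconditional norms

Let $\|\cdot\|_K$ be the norm with unit ball $K$. With squares and roots taken coordinatewise, put

$$M=\max\|(\mathbb E g^2)^{1/2}\|_K,$$

where the maximum is over random vectors $g\in K$.

**Theorem 4.** *Let $K$ be unconditional and $\mathcal X=K^\circ$. Put $\Gamma=M+\sqrt{d/r}+2^{-r/2}\omega$. For every $r$ and all sufficiently large $T$,*

$$\frac{c\,\Gamma}{L\sqrt T}\le\mathcal E_r\le\mathcal E_r^{\rm NA}\le\frac{CL^3\,\Gamma}{\sqrt T}.$$

The proof is in Section 6.7.

*Remark 3 (The $\ell_p$ families).* For $\mathcal X=B_p$ with $p\ge2$, we have $M=d^{1/2-1/p}$ and $\omega\asymp d^{1-1/p}$. For $p\le2$, we have $M=1$ and $\omega\le C\sqrt{dL}$. Thus $\Gamma$ agrees with the communication lower bounds of [1, Chapter 2] up to logarithms, for every $p$ and $r$.

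## 5. Our quantizers

### 5.1 From a reference measure to a channel

A symmetric probability measure $\mu$ on $\mathbb R^d$ with finite variance *$\Lambda$-represents* $g$ if $g$ is the mean of a probability measure $\mu_g\le\Lambda\mu$. The represented vectors form a symmetric convex set. An equal mixture of two measures $2\Lambda$-represents every vector that either of them $\Lambda$-represents.

**Lemma 5.** *Suppose that $\mu$ $(A2^r)$-represents every $g\in K$, where $A\ge1$. Under either constraint there is an unbiased quantizer $Q(g)=4AV$, where*

$$V\sim\tfrac1{4A}\mu_g+\left(1-\tfrac1{4A}\right)\mu.$$

*Proof.* Unbiasedness holds because $\mu$ has mean zero. For privacy, release $V$. Its densities for two inputs have ratio at most $1+2^r/3\le2^r$.

For communication, draw shared independent samples $V_0,\dots,V_{2^r-1}$ from $\mu$. The encoder accepts each $j\ge1$ with probability $(A2^r)^{-1}\frac{d\mu_g}{d\mu}(V_j)$. The probability that some index is accepted does not depend on $g$ and is at least $1-e^{-1/(2A)}\ge1/(4A)$. The first accepted sample has law $\mu_g$.

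Use an independent coin to reduce the success probability to exactly $1/(4A)$. Send the first accepted index on success, and send $0$ otherwise. ∎

### 5.2 The Heavy–Light Quantizer (HLQ)

Index the coordinates of $\mathbb R^{q^2}$ by $\mathbb F_q^2$. For a polynomial $p$ of degree less than $k\le q$, let

$$S_p=\{(s,p(s)):s\in\mathbb F_q\}.$$

Let $\mathcal S$ consist of these graphs and all singletons. Two distinct members of $\mathcal S$ share at most $k$ points.

**Lemma 6.** *Let $\nu_i>0$ with $\sum_i\nu_i\le2$. There is a measure $\mu$, supported on $\{v:\sum_i\nu_iv_i^2\le4k\}$, that $4q$-represents $\mathbf 1_S$ for every $S\in\mathcal S$.*

*Proof.* Put $w_i=\sqrt{\nu_i}$ and $\tau=2\sqrt k$. Call $S$ *heavy* if $\sum_{i\in S}w_i>\tau$, and *light* otherwise. If there are $N$ heavy sets, then Cauchy–Schwarz gives

$$4kN^2\le|w|^2\Big|\sum_{S\text{ heavy}}\mathbf 1_S\Big|^2\le2(Nq+N^2k).$$

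Hence $N\le q/k$.

Let $\mu$ give mass $w_i/(4\sum_jw_j)$ to each of $\pm\tau e_i/w_i$. Spread the remaining mass $1/2$ uniformly over the vectors $\pm\mathbf 1_S$ with $S$ heavy, or put it at $0$ if there are none. All these points satisfy the stated bound.

A heavy set is represented by a point mass, whose density is at most $4N\le4q$. For a light set $S$, put mass $w_i/\tau$ at $\tau e_i/w_i$ for each $i\in S$, and distribute the remaining mass according to $\mu$. The mean is $\mathbf 1_S$. Since $\sum_jw_j\le\sqrt2q$, the density is at most $1+4\sqrt2q/\tau\le4q$. ∎

HLQ is the result of applying Lemma 5 to this measure.

### 5.3 The Sparse Level Quantizer (SLQ)

**Lemma 7.** *Suppose that $K\subseteq dB_1$ and that $\sum_ig_i^2/\sigma_i^2\le1$ on $K$, where $1\le\sigma_i\le2d^3$. Under either constraint there is a bounded unbiased quantizer such that, for all $g\in K$ and all $i$,*

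$$\mathbb E\,Q(g)_i^2\le g_i^2+CL^4\Big(\frac dr(1+|g_i|)+2^{-r}\sigma_i^2\Big).$$

*Proof.* Let $r_0=\min\{r,\lceil\log(4d^6)\rceil\}$ and $\Lambda=2^{r_0}$.

**Rounding.** Let $\lambda_i$ be the least power of two that is at least $\max\{1,|g_i|\}$. Round $g_i$ randomly and without bias to $0$ or $\lambda_i\operatorname{sign}(g_i)$.

A *class* is a pair $(\lambda,\tau)$ of powers of two with $1\le\lambda\le2d$ and $1\le\tau\le4d^3$. Let $G_\tau=\{i:\tau/2<\sigma_i\le\tau\}$. Let $I$ be the set of $i\in G_\tau$ rounded to $\pm\lambda$. The two hypotheses on $K$ give $|I|\le s$, where

$$s=d\quad\text{if }\lambda=1,\qquad s=\lfloor\min\{2d/\lambda,\,4\tau^2/\lambda^2\}\rfloor\quad\text{if }\lambda\ge2.$$

Discard the classes with $s=0$. There remain $J\le CL^2$ classes.

**The reference measure.** Choose a class uniformly and output $v=Js\lambda\xi$. Here $\xi$ vanishes outside $G_\tau$. Its coordinates in $G_\tau$ are independent, equal to each of $\pm1$ with probability $1/(2s\Lambda)$, and zero otherwise.

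**The measure $\mu_g$.** Round $g$ and choose a class uniformly. For each $i\in I$, with probability $1/s$, condition $\xi$ on the event

$$E_i=\{\xi_i=\operatorname{sign}(g_i),\ \xi_j=0\text{ for all }j\in I\setminus\{i\}\}.$$

With the remaining probability, leave $\xi$ unconditioned. The events $E_i$ are disjoint, and each has probability at least $1/(4s\Lambda)$. So the density is at most $5\Lambda$. Averaging over the class and the rounding shows that the mean is $g$.

Within a class, $\mathbb E\xi_i^2\le(\mathbf 1_{i\in I}+1/\Lambda)/s$. For $\lambda\ge2$, we have $s\lambda^2\le4d|g_i|$ when $i\in I$, and $s\lambda^2\le16\sigma_i^2$ when $i\in G_\tau$. Hence, under both measures,

$$\mathbb Ev_i^2\le CL^3\big(d+d|g_i|+\sigma_i^2/\Lambda\big).$$

Apply Lemma 5 with budget $r_0$, and average $\lfloor r/r_0\rfloor\ge cr/L$ independent copies. Bit budgets add, and so do privacy budgets. If $r_0<r$, then $\sigma_i^2/\Lambda\le1$. The claimed bound follows. ∎

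## 6. Proofs

### 6.1 The difficult instances

Let $q=2^b$ and $m=q^2$. Vectors are now $m\times n$ matrices, with rows $x_i$ indexed by $\mathbb F_q^2$.

**Instance I (Theorem 1).** Set $n=1$ and $\gamma=k^{-1/2}$, and let $u$ be a uniform sign. Identify $\mathbb F_q$ with $\{0,1\}^b$ and define $\chi_j(s,\alpha)=(-1)^{s_j}$. Put

$$K=\operatorname{conv}\big(\{\pm\gamma\mathbf 1_S:S\in\mathcal S\}\cup\{\pm\chi_1,\dots,\pm\chi_b\}\big),\qquad\mathcal X=B_1.$$

The map $x\mapsto(\langle\chi_j,x\rangle)_j$ sends $B_1$ onto $[-1,1]^b$, and its adjoint sends the unit $\ell_1$ ball into $K$. Thus (F4) gives the lower bound on $\mathcal E_\infty$ in Theorem 1.

**Instance II (Theorem 2).** Set $b=r$, $k=4r$, $n=q^2$ and $\gamma=1/r$. For $j\in\mathbb F_n$, let $u_j=(-1)^{\operatorname{Tr}p'(j)}$, where $p'$ is a uniform polynomial of degree less than $k$ over $\mathbb F_n$. These signs are uniform and $k$-wise independent, and $u$ takes at most $n^k$ values. Put

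$$K=\operatorname{conv}\big(\{\pm\gamma\mathbf 1_{S_p}u^\top\}\cup\{g:\max_i|g_i|\le1\}\big),\qquad\mathcal X=K^\circ,$$

where $p$ and $u$ range over all their values.

In both instances, $\sum_i|x_i|\le1$ on $\mathcal X$.

### 6.2 The adaptive upper bounds

Let $\nu_i(x)=|x_i|+1/m$. These weights sum to at most $2$ on $\mathcal X$.

**Lemma 8.** *Suppose that a query at $x$ yields an unbiased subgradient estimate $Q$ with $\sum_i\nu_i(x)|Q_i|^2\le G^2$ almost surely. For $T\ge16m\ln(2m)$, expected error $2G\sqrt{\ln(2m)/T}$ is achievable.*

*Proof.* Let $\Phi(x)=\sum_i\varphi(|x_i|)$, where $\varphi(0)=0$ and $\varphi'(z)=\ln(1+mz)$. Then $0\le\Phi\le\ln(2m)$ on $\mathcal X$. Both $\varphi''(z)$ and $\varphi'(z)/z$ are at least $1/(z+1/m)$. The Bregman divergence of $\Phi$ therefore satisfies

$$D_\Phi(x+y,x)\ge\sum_i\frac{|y_i|^2}{2(\nu_i(x)+|y_i|)}.$$

Run mirror descent from $0$ with step $\eta=G^{-1}\sqrt{\ln(2m)/T}$. Since $|Q_i|\le G\sqrt m$, we have $\eta|Q_i|\le1/4$. For $0\le a\le1/4$ and $z\ge0$,

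$$az-\frac{z^2}{2(\nu+z)}\le a^2\nu,$$

as one checks separately for $z\le\nu$ and $z>\nu$. The usual three-point inequality now gives

$$\eta\langle Q,x_t-x^*\rangle\le D_\Phi(x^*,x_t)-D_\Phi(x^*,x_{t+1})+\eta^2G^2.$$

Sum over $t$, take expectations, and output the average iterate. ∎

At query $x$, let $\mu$ be the measure of Lemma 6 for the weights $\nu=\nu(x)$.

**Instance I.** Mix the law of $\gamma v$, where $v\sim\mu$, equally with the uniform measure on $\{\pm\chi_j\}$. The mixture $8q$-represents all of $K$, and its points have weighted squared norm at most $4$. Since $q\le2^r$, Lemma 5 applies with $A=8$. Lemma 8 then applies with $G=64$.

**Instance II.** We mix two measures equally. The first is the law of $\gamma n\,ve_j^\top$, with $v\sim\mu$ and $j$ uniform. It $4q$-represents $\gamma\mathbf 1_{S_p}u^\top$: draw $v$ from the measure representing $\mathbf 1_{S_p}$ and multiply the output by $u_j$. Its points have weighted squared norm at most $4k\gamma^2n^2\le2d$.

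For the second, let $z$ be uniform on the unit sphere of $\mathbb R^d$. Let $\beta\ge1/\sqrt{3d}$ be the mean absolute value of one of its entries. Output the matrix with rows $\sqrt2z_i/(\beta\sqrt{\nu_i})$, whose weighted squared norm is at most $6d$.

If $\max_i|g_i|\le1$, then $g'=(\sqrt{\nu_i}g_i)_i$ has $|g'|\le\sqrt2$. The density $1+2^{-1/2}|g'|\operatorname{sign}\langle g',z\rangle$ is at most $2$ and gives the output mean $g$.

The mixture thus $8q$-represents $K$, and Lemmas 5 and 8 apply with $G\le C\sqrt d$. This proves both upper bounds.

### 6.3 An average information bound for nonadaptive channels

Put $\ell=4r$ and $R=\sqrt{\min\{n,\ell\}}$. In both instances, $\ell\le k$ and $2^rnq^2\le e^\ell$. Since $\ell$ is even, limited independence suffices for Khintchine's inequality. Together with Cauchy–Schwarz, it gives

$$\|\langle u,z\rangle\|_\ell\le R|z|\qquad(z\in\mathbb R^n).\tag{3}$$

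By Jensen's inequality, every probability density $\psi\le e^\ell$ satisfies

$$\mathbb E[\psi F]\le e\|F\|_\ell.\tag{4}$$

For a *location* $a=(s,\alpha,\alpha')\in\mathbb F_q^3$, define a law $P_a$ of $(\sigma,p,u)$ as follows. The sign $\sigma$ is uniform. The polynomial $p$ is uniform subject to $p(s)=\alpha$ if $\sigma=1$, and subject to $p(s)=\alpha'$ if $\sigma=-1$. The vector $u$ is independent of both.

For a channel $W$ with input $(p,u)$ and output $Y$, let

$$J_a(W)=\mathbb E_a\big|\mathbb E_a[\sigma u\mid Y]\big|^2.$$

**Lemma 9.** *If $W$ satisfies (1), then the average of $J_a(W)$ over $a$ is at most $C\ell R^2/q$.*

*Proof.* Let $w_a(y)$ be the density of $Y$ under $P_a$. Let $\bar w(y)$ be its density when $p$ is unconditioned. Then $w_a\le q\bar w$.

Set $\phi_a(y)=\mathbb E_a[\sigma u\mid Y=y]$ if $w_a(y)\ge1/(nq)$, and $\phi_a(y)=0$ otherwise. Since $|u|^2=n$,

$$J_a(W)\le\frac1q+\int w_a|\phi_a|^2\,d\rho.\tag{5}$$

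Apply (4) to the posterior density $w(y\mid p,u)/w_a(y)$ and use (3). This gives $|\phi_a|\le eR$. Also, exchanging $\alpha$ and $\alpha'$ changes the sign of $\phi_a$.

Fix $y$ and define

$$\xi_s(\alpha)=\mathbb E_{\alpha'}\phi_{s,\alpha,\alpha'},\qquad v_s(\alpha)=\mathbb E_{\alpha'}|\phi_{s,\alpha,\alpha'}|^2,\qquad V=\sum_s\mathbb E_\alpha v_s(\alpha).$$

Each $\xi_s$ has mean zero, and $|\xi_s|^2\le v_s\le e^2R^2$. By the definition of $\phi_a$,

$$w_a|\phi_a|^2=\mathbb E_a\big[w(y\mid p,u)\,(2\sigma\langle u,\phi_a\rangle-|\phi_a|^2)\big].$$

After averaging over $\alpha$ and $\alpha'$, the two values of $\sigma$ contribute equally and $p$ becomes uniform. Hence

$$\sum_s\mathbb E_{\alpha,\alpha'}\big[w_a|\phi_a|^2\big]=\mathbb E_{p,u}[w(y\mid p,u)F],\tag{6}$$

where

$$F=2\Big\langle u,\sum_s\xi_s(p(s))\Big\rangle-\sum_sv_s(p(s)).$$

The values $p(s)$ are $\ell$-wise independent and $\ell$ is even. So $|\sum_s\xi_s(p(s))|$ and $\sum_sv_s(p(s))-V$ have the same $\ell$th moments as under full independence. Applying (F1) to both sums, and using (3), we get

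$$\|F+V\|_\ell\le C(R\sqrt{\ell V}+\ell R^2).$$

If $\bar w(y)<1/(nq^2)$, then every $\phi_a(y)$ vanishes. Otherwise $w(y\mid p,u)/\bar w(y)\le e^\ell$, and (4) bounds (6) by

$$\bar w(y)\big(-V+CR\sqrt{\ell V}+C\ell R^2\big)\le C\ell R^2\,\bar w(y).$$

Integrate over $y$, divide by $q$, and use (5). ∎

### 6.4 Completing the proofs of Theorems 1 and 2

Draw $a$ uniformly subject to $\alpha\ne\alpha'$. This conditioning at most doubles the bound in Lemma 9. Write $i=(s,\alpha)$ and $i'=(s,\alpha')$, and draw $\theta\in\{-1,1\}^n$ uniformly.

For $0<\delta\le1/n$, let $P_{a,\theta}$ have density $1+\delta\sigma\langle\theta,u\rangle$ with respect to $P_a$. At every query, the oracle samples from $P_{a,\theta}$ and returns $-\gamma\mathbf 1_{S_p}u^\top\in K$. By pairwise independence, its mean is the gradient of

$$f(x)=-\frac{\gamma\delta}2\langle\theta,x_i-x_{i'}\rangle.$$

Relative to $P_a$, a channel output has likelihood ratio $1+\delta\langle\theta,\mathbb E_a[\sigma u\mid Y]\rangle$. Its chi-square divergence, averaged over $\theta$, is therefore $\delta^2J_a(W)$.

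Nonadaptive channels are independent of $a$, and their outputs are independent given $(a,\theta,U)$. Lemma 9 yields

$$I(\theta\wedge Y^T\mid a,U)\le CT\delta^2\ell R^2/q.$$

Since $|\hat x_i-\hat x_{i'}|\le1$, inequality (2) gives

$$\mathbb Ef(\hat x)\ge-C\gamma\delta^2R\sqrt{\ell T/q}.\tag{7}$$

Now consider the point whose only nonzero row is $x_i=c\theta/\sqrt n$. It is always feasible in Instance I. In Instance II, Hoeffding's inequality and a union bound show that, with probability at least $1/2$,

$$\max_u\frac{|\langle u,\theta\rangle|}{\sqrt n}\le\sqrt{2\ln(4n^k)}\le Cr.$$

On this event the point is feasible, provided $c$ is small enough. Since $f(0)=0$, in both instances

$$\mathbb E\min_{\mathcal X}f\le-c\gamma\delta\sqrt n.\tag{8}$$

Take $\delta=c'\sqrt{nq/(\ell R^2T)}$ with $c'$ a sufficiently small constant. Then $\delta\le1/n$, because $T\ge d^2\ge n^3q$. Subtracting (8) from (7), we obtain

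$$\mathcal E_r^{\rm NA}\ge\frac{c\gamma n}{R}\sqrt{\frac q{\ell T}}.$$

This is $c\sqrt{q/(krT)}$ in Instance I and $cq^{5/2}/(r^2\sqrt T)$ in Instance II. ∎

### 6.5 A lower bound for adaptive channels

Let $P$ be a symmetric law on $K$ with covariance $\operatorname{diag}(v_i)$, where all $v_i>0$. For $g\sim P$ and a channel $W$ with output $Y$, put

$$\Pi_i(W)=\mathbb E\big(\mathbb E[g_i\mid Y]\big)^2/v_i\le1.$$

**Lemma 10.** *Let $z_i,m_i>0$ and $\Delta=\sum_iz_im_i$. Suppose that $(z_i\theta_i)_i\in\mathcal X$ for at least half of the sign vectors $\theta$. Suppose also that every channel satisfying (1) obeys*

$$\sum_iz_im_i^3\,\Pi_i(W)/v_i\le\kappa\Delta.$$

*Then $\mathcal E_r\ge c\Delta/\sqrt{\kappa T}$ for all sufficiently large $T$.*

*Proof.* Set $\delta=(32\kappa T)^{-1/2}$ and draw $\theta$ uniformly. Let $P_\theta$ have density $1+\delta\sum_i\theta_im_ig_i/v_i$ with respect to $P$. Its mean is $\delta(m_i\theta_i)_i$. Consider

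$$f_\theta(x)=\frac\delta2\sum_im_i\Big(\frac{x_i^2}{2z_i}-\theta_ix_i\Big),\qquad\hat g(x)=\frac\delta2\Big(\frac{m_ix_i}{z_i}\Big)_i-\frac g2,\quad g\sim P_\theta.$$

For large $T$, the density is at least $1/2$ and $\hat g(x)\in K$.

Evaluating at $(z_i\theta_i)_i$ or at $0$ gives $\mathbb E\min f_\theta\le-\delta\Delta/8$. Let $\hat\theta$ be the posterior mean of $\theta$ given $(U,Y^T)$. Completing the square gives

$$\mathbb Ef_\theta(\hat x)\ge-\frac\delta4\sum_iz_im_i\,\mathbb E\hat\theta_i^2.$$

Condition on the signs other than $\theta_i$, and let $p_\pm$ be the two densities of $(U,Y^T)$. The conditional posterior mean of $\theta_i$ has second moment

$$\frac12\int\frac{(p_+-p_-)^2}{p_++p_-}\le\int(\sqrt{p_+}-\sqrt{p_-})^2.$$

The right side is at most the Kullback–Leibler divergence in either direction. Apply the chain rule and bound each term by the chi-square divergence. With Jensen's inequality, this gives

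$$\mathbb E\hat\theta_i^2\le8\delta^2\frac{m_i^2}{v_i}\sum_t\mathbb E\,\Pi_i(W_t').$$

Here $W_t'$ is the channel from $g$ to $Y_t$, which satisfies (1). The expectation on the right is under the same law for every $i$. Thus $\mathbb Ef_\theta(\hat x)\ge-2\delta^3\kappa T\Delta=-\delta\Delta/16$, and the error is at least $\delta\Delta/16$. ∎

### 6.6 Proof of Theorem 3

Make dual linear changes of variables in $g$ and $x$ so that $\Sigma=I$ attains $\omega$. Write $h=h_{\mathcal X}$ and $\Psi_s(y)=\mathbb Eh(y+\sqrt sZ)$.

**The upper bound.** The law of $\sqrt{\pi/2}\,Z$ 2-represents each $g\in B_2$, through the density $1+|g|\operatorname{sign}\langle g,Z\rangle$. Lemma 5 with $A=1$ gives a fixed quantizer whose output law is at most twice the Gaussian measure $N(0,8\pi I)$.

Let $Q_t$ be its output at time $t$. Set $y_t=-\sum_{s<t}Q_s$ and query $x_t=\nabla\Psi_T(y_t)\in\mathcal X$. Since $h\le\Psi_T$, telescoping gives

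$$\sum_t\langle Q_t,x_t-x^*\rangle\le\omega\sqrt T+\sum_t\big(\Psi_T(y_t-Q_t)-\Psi_T(y_t)+\langle Q_t,x_t\rangle\big).$$

Each summand is a nonnegative function of $Q_t$, by convexity. Its conditional expectation is therefore at most

$$2\big(\Psi_{T+8\pi}(y_t)-\Psi_T(y_t)\big)\le2(\sqrt{T+8\pi}-\sqrt T)\,\omega\le8\pi\omega/\sqrt T.$$

The average iterate thus has error at most $C\omega/\sqrt T$.

**The lower bound.** Let $H=\mathbb E[\nabla h(Z)Z^\top]=\nabla^2\Psi_1(0)$. Its trace is $\omega$. It is positive definite because $h$ is convex and is not affine on any line.

We claim that $H/\omega$ lies in the convex hull of $\{gg^\top:g\in K,\ |g|=1\}$. Suppose not. All these matrices have trace one, so separation gives a symmetric $G$ with $g^\top Gg<0<\operatorname{tr}(GH)$ at every such $g$. For small $t>0$, the ellipsoid $(I-tG)B_2$ still contains $K$, while

$$\mathbb Eh((I-tG)Z)=\omega-t\operatorname{tr}(GH)+o(t)<\omega.$$

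This contradicts the definition of $\omega$.

Hence some symmetric law $P$ on $K$ has covariance $H/\omega$. Rotate so that $H$ is diagonal. By Jensen's inequality and (F2),

$$\mathbb E\|H\theta\|_{\mathcal X}\le\sqrt{\pi/2}\,\mathbb E\|HZ\|_{\mathcal X}\le CL.$$

By Markov's inequality, we may take $m_i=1$ and $z_i=H_{ii}/(2CL)$ in Lemma 10. Then $z_i/v_i=\Delta=\omega/(2CL)$. Finally, Bessel's inequality and (1) give

$$\sum_i\Pi_i(W)=\int\frac{\sum_i(\mathbb E_P[g_iw])^2/v_i}{\mathbb E_Pw}\,d\rho\le\int\frac{\mathbb E_Pw^2}{\mathbb E_Pw}\,d\rho\le2^r.$$

The sum is also at most $d$. So Lemma 10 applies with $\kappa=\min\{2^r,d\}$. ∎

### 6.7 Proof of Theorem 4

By (F3), assume that $B_\infty\subseteq K\subseteq dB_1$. Then $d^{-1}B_\infty\subseteq\mathcal X\subseteq B_1$.

**The lower bound.** Theorem 3 supplies the term $2^{-r/2}\omega$.

For $\sqrt{d/r}$, use Lemma 10 with $P$ uniform on $\{-1,1\}^d$, $m_i=1$ and $z_i=1/d$. By (1) and (2), $\sum_i\Pi_i\le2I(g\wedge Y)\le2r$. So we may take $\kappa=2r/d$.

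For $M$, randomize the signs of a maximizing random vector, and mix its law equally with the uniform law on $\{-1,1\}^d$. Then $m_i=\sqrt{v_i}>0$ and $\|m\|_K\ge M/2$. Choose $z\in\mathcal X$ with positive coordinates and $\langle z,m\rangle\ge M/4$. Lemma 10 applies with $\kappa=1$.

**The quantizer.** Let $\Sigma$ attain $\omega$, and set $\sigma_i=\sqrt{\Sigma_{ii}}$. Average the inequality $g^\top\Sigma^{-1}g\le1$ over sign changes of $g\in K$. Since $(\Sigma^{-1})_{ii}\ge1/\Sigma_{ii}$, we get $\sum_ig_i^2/\sigma_i^2\le1$ on $K$.

Unconditionality and Jensen's inequality give $\|\sigma\|_K\le2\omega$. Also $\omega\le d^2$, so $1\le\sigma_i\le2d^3$. We may therefore use SLQ at every step. For every random $g\in K$, the vector with coordinates $(1+\mathbb E|g_i|)^{1/2}$ lies in $2K$. Lemma 7 now yields

$$\|(\mathbb EQ(g)^2)^{1/2}\|_K\le CL^2\Gamma.\tag{9}$$

**The algorithm.** We maintain an unconstrained point $z_t$ and query $x_t=z_t/\max\{1,h_K(z_t)\}$. If $h_K(z_t)>1$, choose $b_t\in K$ with $\langle b_t,z_t\rangle=h_K(z_t)$. Otherwise set $b_t=0$. For every $g\in K$,

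$$\langle g,x_t-z_t\rangle\le(h_K(z_t)-1)_+\le\langle b_t,z_t-x^*\rangle.$$

Put $\tilde g_t=Q(\hat g(x_t))+b_t$. It follows that the error of the average query is at most

$$\frac1T\,\mathbb E\sum_t\langle\tilde g_t,z_t-x^*\rangle.$$

Let $s_i=(T+\mathbb E\sum_t\tilde g_{t,i}^2)^{1/2}$. By (9) and the definition of $M$, we have $\|s\|_K\le CL^2\Gamma\sqrt T$, however the $z_t$ are chosen. In particular, $\sqrt T\le s_i\le(2d)^C\sqrt T$.

Let $\mathcal H=\{\pm2^{-j}/\sqrt T:0\le j\le CL\}$. For each coordinate $i$ and each $\eta\in\mathcal H$, start a weight at $w_0=\sqrt T/(d|\mathcal H|)$, and set

$$z_{t,i}=\sum_\eta\eta\,w_{t,i,\eta},\qquad w_{t+1,i,\eta}=w_{t,i,\eta}(1-\eta\tilde g_{t,i}).$$

Since SLQ is bounded, $|\eta\tilde g_{t,i}|\le1/2$ for large $T$. Telescoping gives

$$\sum_t\langle\tilde g_t,z_t\rangle=\sqrt T-\sum_{i,\eta}w_{T+1,i,\eta}.$$

For each $i$ with $x_i^*\ne0$, choose $\eta_i\in\mathcal H$ with the sign of $x_i^*$ and with $1/2\le|\eta_i|s_i\le1$. Put $a_i=x_i^*/\eta_i$. The inequality $\ln(1-y)\ge-y-y^2$, valid for $|y|\le1/2$, gives

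$$-x_i^*\sum_t\tilde g_{t,i}\le a_i\ln\frac{w_{T+1,i,\eta_i}}{w_0}+a_i\eta_i^2\sum_t\tilde g_{t,i}^2.$$

Add these bounds to the preceding identity, and use $a\ln(w/w_0)-w\le a\ln(a/w_0)$. Since $a_i\le2|x_i^*|s_i$ and $a_i/w_0\le(2d)^C$,

$$\mathbb E\sum_t\langle\tilde g_t,z_t-x^*\rangle\le\sqrt T+CL\sum_i|x_i^*|s_i\le\sqrt T+CL\|s\|_K\le CL^3\Gamma\sqrt T.$$

Dividing by $T$ completes the proof. ∎

## 7. Concluding Remarks

Whether adaptive gradient processing helps depends on the geometry. It gains at most logarithmic factors on the unit ball of an unconditional norm. In general it can gain a factor $2^r$, and no more, up to logarithms.

Our separating norms are built for the purpose. The separations concern a fixed budget for each gradient and horizons $T\ge d^2$, and they do not address a budget on expected message length. It also remains open how large the gain can be as a function of dimension alone: Theorems 1 and 3 place it between $\sqrt d$ and $d$, up to logarithms.
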